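# A short proof that nilpotent varieties of modulated graphs realize $B(-\infty)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandakumar and Tingley proved that the irreducible components of the nilpotent representation varieties of a Dlab–Ringel preprojective algebra form the crystal $B(-\infty)$. We give a simpler proof. One commutation identity determines $B(-\infty)$, and on components this identity can be checked by following a single module through its subquotients. The proof works over any infinite field and also allows division algebras at the vertices.

## 1. Known results and what is new

Lusztig [L, §12] introduced the nilpotent varieties of a quiver and the bijections between their components. Kashiwara and Saito [KS] proved that these components form the infinity crystal in symmetric type. Nandakumar and Tingley [NT] extended this to all symmetrizable types, using the preprojective algebras of modulated graphs [DR]. They verify the six-condition criterion of Tingley and Webster [TW, Prop. 1.4], which is derived from [KS, Prop. 3.2.3]. Theirs is the only earlier proof for modulated graphs that I know.

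Other realizations in symmetrizable type use different varieties. Savage [S] uses folding. Geiss, Leclerc and Schröer [GLS] use quivers with relations, an approach recently extended to highest weight crystals in [HJV].

This paper proves the full theorem of [NT], for the same varieties and operators, with the following simplifications.

| Task | In [NT] | Here |
|---|---|---|
| Relate components | An auxiliary variety of exact sequences and three fibrations (§3.2) | One block-matrix chart |
| Prove $\delta_i\ge0$ (see (2) below) | $\mathrm{Ext}^1$ and a Hom–Ext formula (§3.1) | Rank–nullity |
| Compare the two families of operators | A second description by generic extensions, then an analysis of direct summands of iterated generic extensions (§§3.4–3.5) | A chase through subquotients of one module |
| Recognize $B(-\infty)$ | Six conditions, through the criteria of [TW] and [KS] | One identity, with a direct proof that it suffices |

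The main point is the third row. We never have to show that a subquotient or an extension of a generic module is again generic, because obvious rank inequalities suffice. The argument also covers finite-dimensional division algebras at the vertices, a generalization suggested in the introduction of [NT].

The stratification in Section 4 is Lusztig's, and the induction on dimension follows [NT]. The identity in Section 3 is a reformulation of Kashiwara's embedding theorem [K]. That theorem concerns only the algebraically defined crystal and also underlies the criteria of [KS] and [TW]. Apart from the construction of $B(-\infty)$ and its involution, it is the only non-elementary result we quote.

## 2. The theorem

### Modules

Fix an infinite field $F$ and a finite set $I$. A *modulated graph* consists of:

- finite-dimensional division $F$-algebras $F_i$, for $i\in I$;
- finite-dimensional $(F_i,F_j)$-bimodules $M_{ij}$ on which $F$ acts centrally, with $M_{ii}=0$;
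- nondegenerate bimodule pairings $M_{ij}\otimes_{F_j}M_{ji}\to F_i$.

In [NT] the $F_i$ are fields. Nondegeneracy gives $\dim_FM_{ij}=\dim_FM_{ji}$. So the Cartan matrix with $c_{ii}=2$ and $c_{ij}=-\dim_{F_i}M_{ij}$ for $i\ne j$ is symmetrizable. We write $\langle\alpha_j,\alpha_i^\vee\rangle=c_{ij}$.

A *representation* $V$ consists of finite-dimensional left $F_i$-spaces $V_i$ and $F_i$-linear maps $x_{ij}:M_{ij}\otimes_{F_j}V_j\to V_i$. Its weight is $v=\sum v_i\alpha_i$, where $v_i=\dim_{F_i}V_i$. The pairings identify $M_{ij}\otimes_{F_j}V_j$ with $\operatorname{Hom}_{F_j}(M_{ji},V_j)$, and hence give natural isomorphisms
$$\operatorname{Hom}_{F_j}(M_{ji}\otimes_{F_i} V_i,V_j)\cong\operatorname{Hom}_{F_i}(V_i,M_{ij}\otimes_{F_j} V_j).$$
Thus the maps leaving and entering the vertex $i$ amount to two arbitrary $F_i$-linear maps
$$V_i\xrightarrow{\ a_i\ }V^i\xrightarrow{\ b_i\ }V_i,\qquad V^i=\bigoplus_{j\ne i}M_{ij}\otimes_{F_j}V_j .$$
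The Dlab–Ringel preprojective relations are $b_ia_i=0$ for all $i$. A *module* will mean a representation that satisfies these relations and is nilpotent: all sufficiently long paths act by zero.

Let $S_i$ be the module of weight $\alpha_i$. Let $\operatorname{soc}_iV=\ker a_i$, the largest submodule supported at $i$. Let $\operatorname{rad}_iV$ be the submodule obtained by replacing $V_i$ with $\operatorname{im}b_i$. Put
$$\varphi_i(V)=\dim_{F_i}\ker a_i,\qquad \varphi_i^*(V)=\dim_{F_i}\operatorname{coker}b_i .$$
We use four elementary facts.

**(1)** A nonzero module has some $\varphi_i>0$ and some $\varphi_j^*>0$, by nilpotency.

**(2)** Since $\dim_{F_i}V^i=2v_i-\langle v,\alpha_i^\vee\rangle$, rank–nullity gives
$$\delta_i(V):=\varphi_i(V)+\varphi_i^*(V)-\langle v,\alpha_i^\vee\rangle=\dim_{F_i}(\ker b_i/\operatorname{im}a_i)\ge0 .$$

**(3)** Passing to a submodule cannot increase $\varphi_i$. Passing to a quotient cannot increase $\varphi_i^*$.

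**(4)** Suppose a representation is an extension, in either order, of a module and $S_i^{\oplus k}$. Then it is a module if and only if $b_ia_i=0$. Indeed, extensions preserve nilpotency, and for $j\neq i$ neither the space at $j$ nor its endomorphism $b_ja_j$ changes.

### Components

The module structures on the spaces $F_i^{v_i}$ form a Zariski closed subset $\Lambda(v)$ of an $F$-vector space. As in [NT], we work with this set of $F$-points.

The dimension of an irreducible set is the transcendence degree over $F$ of its field of rational functions. It is unchanged on passing to the closure or to a nonempty open subset, and it drops on passing to a proper closed irreducible subset. Since $F$ is infinite, $Z\times F^r$ is irreducible of dimension $\dim Z+r$ whenever $Z$ is irreducible.

Let $B=\bigsqcup_v\operatorname{Irr}\Lambda(v)$, and put $\operatorname{wt}X=v$ for $X\in\operatorname{Irr}\Lambda(v)$. The group $G=\prod_i GL_{v_i}(F_i)$ is open in an $F$-vector space. So $G\times X$ is irreducible and $GX=X$. Hence "$V\in X$" depends only on the isomorphism class of $V$.

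Let $\varphi_i(X)$ and $\varphi_i^*(X)$ be the minima on $X$ of these upper semicontinuous functions. Call $V\in X$ *general* if it attains all these minima and lies in no other component. The general points form a nonempty open subset of $X$.

For $Z\in B$ and $k\ge0$, define subsets of $\Lambda(\operatorname{wt}Z+k\alpha_i)$ by
$$
\begin{aligned}
Z_{i,k}&=\{V:\varphi_i(V)=k,\ V/\operatorname{soc}_iV\in Z\}&&\text{if }\varphi_i(Z)=0,\\
Z^*_{i,k}&=\{V:\varphi^*_i(V)=k,\ \operatorname{rad}_iV\in Z\}&&\text{if }\varphi^*_i(Z)=0.
\end{aligned}
$$

**Theorem.**

(a) *For each $i$, every element of $B$ is uniquely of the form $\overline{Z_{i,k}}$, and uniquely of the form $\overline{Z^*_{i,k}}$. So there are injective maps $e_i,e_i^*:B\to B$ given by*
$$e_i\,\overline{Z_{i,k}}=\overline{Z_{i,k+1}},\qquad e_i^*\,\overline{Z^*_{i,k}}=\overline{Z^*_{i,k+1}} .$$

(b) *Let $f_i,f_i^*$ be their partial inverses. There is a bijection $B\to B(-\infty)$ that preserves $\operatorname{wt},\varphi_i,\varphi_i^*$ and commutes with all $e_i,f_i,e_i^*,f_i^*$.*

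These are the operators of [NT, §3.3]. As usual $\varepsilon_i=\varphi_i-\langle\operatorname{wt},\alpha_i^\vee\rangle$, and similarly for $\varepsilon_i^*$. On $B(-\infty)$ the starred operators are the conjugates of the usual ones by Kashiwara's involution. So both $(B,e_i,f_i)$ and $(B,e_i^*,f_i^*)$ are isomorphic to $B(-\infty)$.

## 3. One identity determines $B(-\infty)$

In this paper a *bicrystal* is a set with a weight map to $\bigoplus_i\mathbb Z_{\ge0}\alpha_i$ and injective self-maps $e_i,e_i^*$ that raise weight by $\alpha_i$. We require that exactly one element has weight $0$, and that every other element lies in the image of some $e_i$ and of some $e_j^*$.

Let $f_i,f_i^*$ be the partial inverses, with value $\emptyset$ where undefined. All operators send $\emptyset$ to $\emptyset$. Put $\varphi_i(X)=\max\{n:f_i^nX\ne\emptyset\}$, define $\varphi_i^*$ likewise, and put
$$\delta_i(X)=\varphi_i(X)+\varphi_i^*(X)-\langle\operatorname{wt}X,\alpha_i^\vee\rangle .$$
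This is the statistic used in [TW], called the *jump* in [LV]. The identity is
$$
f_i\,e_j^*X=\begin{cases}X&\text{if } i=j\text{ and }\delta_i(X)=0,\\ e_j^*f_iX&\text{otherwise.}\end{cases}\tag{R}
$$

**Proposition 1.** *A bicrystal satisfying* (R) *for all $i,j,X$ is isomorphic to $B(-\infty)$ as a bicrystal.*

*Proof.* We first check that $B(-\infty)$ satisfies (R). It is obtained from $B(\infty)$ by negating weights and exchanging $e$ with $f$ and $\varepsilon$ with $\varphi$. Kashiwara's theorem ([K, Thm. 2.2.1], restated in [KS, Thm. 3.2.2]) says that
$$(\tilde f_j^*)^nz\mapsto z\otimes \tilde f_j^{\,n}b_j\qquad(\varepsilon_j^*(z)=0)$$
is a strict embedding $B(\infty)\to B(\infty)\otimes B_j$, where $B_j$ is the elementary crystal. In our convention, the tensor product rule turns this into the following formulas for $X=(e_j^*)^nZ$ with $\varphi_j^*(Z)=0$:
$$\varphi_j(X)=\max\{\varphi_j(Z),\ n+\langle\operatorname{wt}Z,\alpha_j^\vee\rangle\},$$
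$$f_iX=\begin{cases}(e_j^*)^{n-1}Z&\text{if }i=j\text{ and }n>\delta_j(Z),\\ (e_j^*)^nf_iZ&\text{otherwise.}\end{cases}$$
The first formula gives $\delta_j(X)=\max\{\delta_j(Z)-n,0\}$. So $\delta_j(X)=0$ exactly when $n+1>\delta_j(Z)$. The second formula, applied to $X$ and to $e_j^*X$, now gives (R).

Next we show that any two bicrystals satisfying (R) are isomorphic. The *height* of an element of weight $v$ is $\sum v_i$. Suppose $\theta$ is a weight-preserving bijection between the elements of height at most $n$ that commutes with all operators in this range. Such a $\theta$ exists for $n=0$, and it necessarily preserves $\varphi_i,\varphi_i^*,\delta_i$.

Let $X,Y$ have height $n$. The equation $e_j^*X=e_iY$ says that $f_ie_j^*X=Y$, and (R) computes $f_ie_j^*X$ using only heights at most $n$. Therefore
$$e_j^*X=e_iY\iff e_j^*\theta X=e_i\theta Y .$$
Write an element of height $n+1$ as $e_j^*X=e_iY$, and send it to $e_j^*\theta X=e_i\theta Y$. The first expression does not involve $(i,Y)$ and the second does not involve $(j,X)$, so the value depends on neither choice. The same construction for $\theta^{-1}$ gives an inverse. This extends $\theta$ to height $n+1$, compatibly with all operators. ∎

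## 4. The components

**Lemma 2.** *Let $\varphi_i(Z)=0$ and $v=\operatorname{wt}Z+k\alpha_i$. Then $Z_{i,k}$ is closed in $\Sigma=\{V\in\Lambda(v):\varphi_i(V)=k\}$, and is irreducible of dimension $\dim Z+k\dim_FV^i$. The same holds with stars.*

*Proof.* Put $n=v_i-k$ and $U=V^i$. The space $U$ is the same for the weights $v$ and $\operatorname{wt}Z$. Write a representation as $(y,a,b)$, where $a=a_i$, $b=b_i$, and $y$ collects the maps not involving the vertex $i$.

Choose a decomposition $V_i=P\oplus Q$ with $P\cong F_i^n$, and an $F_i$-subspace $C\subset U$ of codimension $n$. Let $O\subset\Sigma$ and $\bar O\subset\Lambda(\operatorname{wt}Z)$ be the open sets on which the composite $g:P\xrightarrow{a}U\to U/C$ is invertible. On $O$ the map $a$ has rank $n$, so we can write uniquely
$$a=\bar a\begin{pmatrix}1&t\end{pmatrix},\qquad b=\begin{pmatrix}\bar b-th\\ h\end{pmatrix},\qquad t:Q\to P,\quad h:U\to Q .$$
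The map $(1\ \ t):V_i\to P$ identifies $V/\operatorname{soc}_iV$ with $(y,\bar a,\bar b)\in\bar O$.

Conversely, take any $(y,\bar a,\bar b)\in\bar O$ and any $t,h$. By (4), these formulas define a point of $O$ exactly when $ba=0$, that is, when $h\bar a=0$. Since $U=\operatorname{im}\bar a\oplus C$, such an $h$ is freely determined by $h|_C$. Hence
$$O\cong\bar O\times\operatorname{Hom}_{F_i}(Q,P)\times\operatorname{Hom}_{F_i}(C,Q)\cong\bar O\times F^{\,k\dim_FU}.$$
The maps in both directions are polynomial in the coordinates and in $g^{-1}$. Under this isomorphism,
$$Z_{i,k}\cap O\cong(Z\cap\bar O)\times F^{\,k\dim_FU}.$$
This set is closed in $O$. If it is nonempty, it is irreducible of the stated dimension.

A point of $\Sigma$ lies in $O$ exactly when $P$ is a complement to $\ker a$ and $C$ is a complement to $\operatorname{im}a$. Two subspaces of equal dimension have a common complement, so any two points of $\Sigma$ lie in a common chart $O$. Thus $Z_{i,k}$ is closed in $\Sigma$, and any two of its points lie in an irreducible open subset of it. It is nonempty, since it contains $\bar V\oplus S_i^{\oplus k}$ for general $\bar V\in Z$. So it is irreducible, of the stated dimension.

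For the starred statement, transpose the argument. Take $C$ of dimension $n$, require $C\xrightarrow{b}V_i\to V_i/Q$ to be invertible, and write
$$b=\begin{pmatrix}1\\ t\end{pmatrix}\bar b,\qquad a=\begin{pmatrix}\bar a-ht&h\end{pmatrix}.$$
Now $(y,\bar a,\bar b)\cong\operatorname{rad}_iV$, and the only condition on $t,h$ is $\bar bh=0$. The free parameters are $t:P\to Q$ and the composite $Q\xrightarrow{h}U\to U/C$. The rest is unchanged. ∎

*Proof of Theorem (a).* Put $N(v)=\frac12\sum_{i,j}v_iv_j\dim_FM_{ij}$, so that
$$N(v)=N(v-k\alpha_i)+k\dim_FV^i .$$
We show by induction on height that every component of $\Lambda(v)$ has dimension $N(v)$. This is clear for $v=0$.

For each $i$, a module $V$ lies in $Z_{i,k}$, where $k=\varphi_i(V)$ and $Z$ is any component containing $V/\operatorname{soc}_iV$. This quotient has $\varphi_i=0$, so $\varphi_i(Z)=0$ as required. If $v\ne0$, then by (1) we can choose $i$ so that $k>0$. By Lemma 2 and induction, $\Lambda(v)$ is a finite union of irreducible sets of dimension $N(v)$. This proves the claim.

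By Lemma 2 again, every $X=\overline{Z_{i,k}}\subset\Lambda(v)$ has dimension $N(v)$, so it is a component. For fixed $i$ these finitely many sets cover $\Lambda(v)$, so every component occurs. Semicontinuity and the closedness in Lemma 2 give
$$\varphi_i(X)=k,\qquad Z_{i,k}=\{V\in X:\varphi_i(V)=k\}.\tag{5}$$
Thus $X$ determines $k$ and $Z_{i,k}$. It also determines $Z$, which is the closure of $\{\bar V:\bar V\oplus S_i^{\oplus k}\in Z_{i,k}\}$. The argument of this paragraph applies equally with stars. ∎

By (1) and (5), $B$ is a bicrystal, and the two definitions of $\varphi_i(X)$ and $\varphi_i^*(X)$ agree. Applying (2) to a general point gives $\delta_i(X)\ge0$.

Formula (5) holds pointwise, and this is what lets us avoid generic extensions. Write
$$V\in_iX\quad\text{if}\quad V\in X\ \text{ and }\ \varphi_i(V)\le\varphi_i(X),$$
in which case equality holds. Define $V\in_i^*X$ in the same way using $\varphi_i^*$.

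**Transfer rule.** *For every $X\in B$ and every exact sequence of modules of the indicated form,*
$$0\to S_i\to W\to V\to0:\qquad V\in_iX\iff W\in_ie_iX,\tag{T}$$
$$0\to V\to W\to S_i\to0:\qquad V\in_i^*X\iff W\in_i^*e_i^*X.\tag{T*}$$

*Proof.* In the first case $\varphi_i(W)=\varphi_i(V)+1$ and $W/\operatorname{soc}_iW\cong V/\operatorname{soc}_iV$. So $V\in Z_{i,k}$ if and only if $W\in Z_{i,k+1}$, and (5) applies. In the second case use $\varphi_i^*(W)=\varphi_i^*(V)+1$ and $\operatorname{rad}_iW=\operatorname{rad}_iV$. ∎

## 5. The components satisfy the identity

Fix $i,j\in I$. Call $X\in B$ *exceptional* if $i=j$ and $\delta_i(X)=0$.

**Step 1. If $X$ is exceptional, then $f_ie_i^*X=X$.**

Take a general $V\in X$, and put $W=V\oplus S_i$ and $Y=e_i^*X$. By (T\*), $W\in Y$ and $\varphi_i^*(W)=\varphi_i^*(Y)$. Also
$$\delta_i(W)=\delta_i(V)=0\le\delta_i(Y),$$
so $\varphi_i(W)\le\varphi_i(Y)$. Hence $W\in_iY$, and in particular $\varphi_i(Y)>0$. By (T), $V\in f_iY$. Since $V$ lies in only one component, $f_iY=X$.

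**Step 2. For every $X$,**
$$\varphi_i(X)\le\varphi_i(e_j^*X)\qquad\text{and}\qquad\varphi_j^*(X)\le\varphi_j^*(e_iX),$$
**with equality in both if $X$ is not exceptional.**

By the transfer rule, a general point of $e_j^*X$ has a submodule in $X$, and a general point of $e_iX$ has a quotient in $X$. So the inequalities follow from (3).

Now let $X$ be non-exceptional and let $V\in X$ be general. It suffices to find $W\in e_j^*X$ with $\varphi_i(W)=\varphi_i(V)$, and $W'\in e_iX$ with $\varphi_j^*(W')=\varphi_j^*(V)$.

If $i\ne j$, take $W=V\oplus S_j$ and $W'=V\oplus S_i$.

If $i=j$, then $\operatorname{im}a_i\subsetneq\ker b_i$ by (2). Choose a vector $u\in\ker b_i\setminus\operatorname{im}a_i$, and a linear form $\lambda:V^i\to F_i$ that vanishes on $\operatorname{im}a_i$ but not on $\ker b_i$. Replace $V_i$ by $V_i\oplus F_i$, and replace the pair $(a_i,b_i)$ by
$$\left(\begin{pmatrix}a_i&u\end{pmatrix},\begin{pmatrix}b_i\\0\end{pmatrix}\right)\ \text{ for }W,\qquad
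\left(\begin{pmatrix}a_i&0\end{pmatrix},\begin{pmatrix}b_i\\\lambda\end{pmatrix}\right)\ \text{ for }W'.$$
These are modules by (4). The rank of $a_i$, respectively $b_i$, has gone up by one, so $\varphi_i(W)=\varphi_i(V)$ and $\varphi_i^*(W')=\varphi_i^*(V)$.

In both cases $W\in e_j^*X$ and $W'\in e_iX$ by the transfer rule.

**Step 3. If $X$ is not exceptional, then $f_ie_j^*X=e_j^*f_iX$.**

Put $Y=e_j^*X$. By Step 2, $\varphi_i(Y)=\varphi_i(X)$. If this number is zero, both sides are $\emptyset$. Otherwise write $X=e_iZ$.

The component $Z$ is not exceptional. If it were, Step 1 would give $X=e_iZ=e_i^*Z$, so $\delta_i(X)=\delta_i(Z)+1+1-2=0$ and $X$ would be exceptional. Hence $\varphi_j^*(X)=\varphi_j^*(Z)$ by Step 2.

Take a general $W\in Y$. Since $\varphi_j^*(W)>0$, there is a submodule $V\subset W$ with $W/V\cong S_j$. By (T\*), $V\in_j^*X$. Since $\varphi_i(V)\ge\varphi_i(X)>0$, there is a submodule $S\subset V$ with $S\cong S_i$. We now go round the square
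$$\begin{array}{ccc}V&\hookrightarrow&W\\ \downarrow&&\downarrow\\ V/S&\hookrightarrow&W/S\end{array}$$
using (3) for the first two inequalities and Step 2 for the third.

- We have $\varphi_i(V)\le\varphi_i(W)=\varphi_i(X)$. So $V\in_iX$, and (T) gives $V/S\in Z$.
- We have $\varphi_j^*(V/S)\le\varphi_j^*(V)=\varphi_j^*(Z)$. So $V/S\in_j^*Z$, and (T\*) gives $W/S\in e_j^*Z$.
- We have $\varphi_i(W/S)=\varphi_i(W)-1=\varphi_i(Z)\le\varphi_i(e_j^*Z)$. So $W/S\in_ie_j^*Z$, and (T) gives $W\in e_ie_j^*Z$.

Since $W$ lies in only one component, $Y=e_ie_j^*Z$. That is, $f_ie_j^*X=e_j^*f_iX$.

Steps 1 and 3 together are (R). Proposition 1 now gives part (b) of the Theorem. ∎

**Remark.** Every symmetrizable Cartan matrix is covered, by the following standard construction. Choose positive integers $d_i$ with $d_ic_{ij}=d_jc_{ji}$, and take $F=\mathbb Q$ and $F_i=\mathbb Q(2^{1/d_i})$. For $i\neq j$, put $\ell=\operatorname{lcm}(d_i,d_j)$ and $L=\mathbb Q(2^{1/\ell})$. Take $M_{ij}=M_{ji}=L^{\oplus(-d_ic_{ij}/\ell)}$, with the pairings $m\otimes m'\mapsto\operatorname{Tr}_{L/F_i}\sum_sm_sm'_s$.
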